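\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{propn}[lemma]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hp}{\mathfrak{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ph}{\varphi}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{\bf Poincar\'e Series for Arbitrary Representations of the Modular Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Knopp and Mason attached matrix-valued Poincar\'e series of large weight to each representation $\rho: SL_2(\Z)\to GL_p(\C)$ for which the eigenvalues of $\rho(T)$ lie on the unit circle. For all other $\rho$ their series diverge in every weight. We remove the hypothesis. When its terms are arranged by depth in the Stern--Brocot tree, the same series is summable by a classical method for every $\rho$ and all large weights. The columns of the sum are logarithmic vector-valued modular forms with the expected principal parts, and they span the space of all meromorphic forms. More precisely, for every $\rho$ and every integer $k$ we give necessary and sufficient conditions for the construction to succeed in weight $k$. The weights in which it fails have no upper bound in terms of $\rho(T)$, even for $p=6$.
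\end{abstract}

\section{Introduction}

This paper continues the theory of vector-valued Poincar\'e series begun by Knopp and Mason in \cite{KM1}, \cite{KM2}. Let $\rho$ be a $p$-dimensional representation of $\Gamma=SL_2(\Z)$, let $T=\sm1101$, and write $\rho(T)=e^{2\pi iL}$. The main theorem of \cite{KM2} concerns the series
\begin{equation}\label{KM}
\sum_{M\in\pm\langle T\rangle\backslash\Gamma} j(M,\tau)^{-k}\rho(M)^{-1}e^{2\pi i(M\tau)L},
\end{equation}
where $j(M,\tau)=c\tau+d$ if $M$ has bottom row $(c,d)$. It asserts that (\ref{KM}) converges to a meromorphic matrix-valued modular form with the same principal part as $e^{2\pi i\tau L}$. There are two hypotheses: the eigenvalues of $\rho(T)$ have absolute value $1$, and $k$ is large. Our purpose is to remove the first and to replace the second by a necessary and sufficient condition.

\bigskip
When $\rho(T)$ is unitary and the weight is large, it is shown in \cite{KM1} that Poincar\'e series span the holomorphic forms. Daughton \cite{Da} computed the Fourier coefficients of the series of \cite{KM2}. Twisted Eisenstein series have been treated by Deitmar and Monheim \cite{DM} for representations unitary at the cusps, and by Fedosova and Pohl \cite{FP1} under the unit circle hypothesis. The algebraic consequences drawn in \cite{KM2}, namely the existence of nonzero forms and the free module theorem, are now known for arbitrary $\rho$. Gannon \cite{Ga} approaches them through the Riemann--Hilbert problem, and Candelori and Franc \cite{CF} through vector bundles; see also \cite{SS} for existence. These methods bypass the Poincar\'e series, whose convergence Gannon identifies as the obstacle to generalization. The obstacle is real: if $\rho(T)$ has an eigenvalue off the unit circle, the terms of (\ref{KM}) are unbounded for every $k$.

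\bigskip
We keep the terms and change the way in which they are added. The term indexed by $M$ is multiplied by $t^{\ell}$, where $\ell$ is the sum of the partial quotients of $|M^{-1}\infty|$. The resulting power series converges near $t=0$ for all $\rho$ and $k$. We continue it analytically and let $t\to1$ (Definition \ref{def}). This gives the ordinary sum whenever (\ref{KM}) converges absolutely. We call $k$ a \emph{regular} weight if all Poincar\'e series of weight $k$ are summable and their sums have the expected principal parts. In Section 3 we prove that \emph{for every representation $\rho$, all large weights are regular} (Theorem \ref{large}).

\bigskip
Section 4 determines the regular weights exactly (Theorem \ref{main}). An integer $k$ is regular if, and only if, three conditions hold: $\rho(T)$ has no Jordan block with eigenvalue $1$ and size at least $k$; the dual representation has no nonzero holomorphic form of weight $2-k$ on either half-plane; and the Petersson pairing in weight $k$ is perfect. The first two are automatic for $k\ge p+2$. In a regular weight \emph{every} meromorphic form is a Poincar\'e series, and Petersson's coefficient formula holds if $k\geq2$. In particular, the convergent series of \cite{KM2} span the cusp forms throughout their range of absolute convergence (Corollary \ref{abs}). The Petersson pairing and the spanning property are two of the problems raised in the Introduction of \cite{KM2}.

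\bigskip
One might hope that every $k\ge p+2$ is regular, as is the case for $p=1$. Section 5 shows that this is false. Each even $k\ge8$ is irregular for some irreducible representation of dimension $6$ in which $\rho(T)$ is a cyclic permutation matrix.

\bigskip
Several of our tools are borrowed. The operator that effects the continuation is a twisted form of Mayer's transfer operator \cite{May}; for twists satisfying the unit circle hypothesis see \cite{FP2}. The variable $t$, and continuation with respect to it, occur in work on intermittent maps by Rugh \cite{Ru}, Isola \cite{Is}, and Bonanno and Isola \cite{BI}. The three-term equation and its relation to modular invariance come from Lewis and Zagier \cite{LZ}. The use of both half-planes goes back to Rademacher's expansions of zero and Knopp's supplementary series \cite{Kn}. Since unfolding is not available for a divergent series, we obtain Petersson's formula from Stokes' theorem, in the manner of Bruinier and Funke \cite{BF}.

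\section{Vector-valued modular forms on two half-planes}

\subsection{Logarithmic $q$-expansions}

Let $\hp^+$ and $\hp^-$ be the upper and lower half-planes, and put
\[
\C'=\C\setminus(-\infty,0],\qquad S=\sm0{-1}10,\qquad U=TST=\sm1011=-ST^{-1}S .
\]
Fix any representation $\rho$ of $\Gamma$ on $V=\C^p$. Its dual is $\rho^\vee(\gamma)=(\rho(\gamma)^{-1})^\top$. Weights $k\in\Z$ are always assumed to satisfy $\rho(-I)=(-1)^kI$. This loses nothing, by \cite[Subsection 2.5]{KM2}. We include $\rho$ in the stroke operator,
\[
(f|\gamma)(z)=j(\gamma,z)^{-k}\rho(\gamma)^{-1}f(\gamma z),
\]
and extend this right action of $PSL_2(\Z)$ linearly to the group ring.

Let $\Lambda$ be the set of $\nu\in\C$ such that $e^{2\pi i\nu}$ is an eigenvalue of $\rho(T)$, and let $V_\nu$ be the corresponding generalized eigenspace. Define the nilpotent matrix $N$ by $\rho(T)=e^{2\pi i(\nu+N)}$ on $V_\nu$. Throughout, $b$ is the size of the largest Jordan block of $\rho(T)$ with eigenvalue $1$, and $b=0$ if there is none.

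If $F$ is holomorphic on $\hp^\pm$ and $F|T=F$, then $e^{-2\pi izL}F(z)$ is periodic. Hence
\begin{equation}\label{qexp}
F(z)=\sum_{\nu\in\Lambda}e^{2\pi i(\nu+N)z}a_\nu,\qquad a_\nu\in V_\nu .
\end{equation}
The $\nu$ with $a_\nu\neq0$ are the \emph{exponents} of $F$. We order $\C$ lexicographically: $\nu\succ0$ means that $\Re\nu>0$, or that $\Re\nu=0$ and $\Im\nu>0$. The \emph{principal part} of $F$ on $\hp^\pm$ is the sum of the terms with $\pm\nu\preceq0$, and $F$ is \emph{cuspidal} if this is zero. We write
\[
\cS^\pm(k,\rho)\subseteq\cH^\pm(k,\rho)\subseteq\cM^\pm(k,\rho)
\]
for the spaces of cusp forms, holomorphic forms and meromorphic forms. They consist of the $\Gamma$-invariant holomorphic functions on $\hp^\pm$ whose principal part is, respectively, zero, confined to $\nu=0$, and finite.

The meromorphic forms on $\hp^+$ are those of \cite{KM2}. So are the holomorphic forms and cusp forms, unless $\rho(T)$ has a positive eigenvalue other than $1$. In that case there are nonzero purely imaginary exponents, and the ordering decides which of them count as cuspidal.

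\subsection{Duality}

The next Lemma is essentially contained in \cite{Ga} and \cite{CF}, and part (c) is due to Mason \cite{Ma}. We give the argument in our conventions. Let $\cE^\pm(k,\rho)$ be the sheaf, on the compactification $\mathbb P^1$ of $\Gamma\backslash\hp^\pm$, of invariant holomorphic functions that are cuspidal at the cusp.

\begin{lemma}\label{dual}
(a) The space $H^1(\cE^\pm(k,\rho))$ is dual to $\cH^\pm(2-k,\rho^\vee)$. It vanishes if, and only if, every finite principal part occurs in $\cM^\pm(k,\rho)$.

\noindent
(b) $\dim\cS^\pm(k,\rho)-\dim\cH^\pm(2-k,\rho^\vee)=\dim\cS^\mp(k,\rho^\vee)-\dim\cH^\mp(2-k,\rho)$.

\noindent
(c) $\cH^\pm(k,\rho)=0$ for $k<1-p$.
\end{lemma}

\begin{proof}
We take the upper signs, the other case being symmetric. The sheaf $\cE=\cE^+(k,\rho)$ is locally free of rank $p$. At the cusp, a basis is given by the columns of $e^{2\pi izL}$, where $L=\nu+N$ on $V_\nu$ and $0\prec\nu\preceq1$. Let $z_0$ be an elliptic point of order $m$ with stabilizer generated by $\gamma$. Put $j=j(\gamma,z_0)$ and $\varpi=(z-z_0)/(z-\bar z_0)$. For $\tilde F=(z-\bar z_0)^kF$, invariance reads $\tilde F(j^{-2}\varpi)=j^k\rho(\gamma)\tilde F(\varpi)$. So there is a local basis $\varpi^{n_i}v_i$, where
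\[
j^k\rho(\gamma)v_i=j^{-2n_i}v_i,\qquad 0\le n_i<m .
\]

Passing to $(2-k,\rho^\vee)$ replaces $n_i$ by $m-1-n_i$, and the holomorphic forms for $\rho^\vee$ have the basis $e^{2\pi iz(1-L^\top)}$ at the cusp. Thus $(F,G)\mapsto G^\top F\,dz$ is a perfect pairing of the two sheaves into $\Omega^1_{\mathbb P^1}$, and Serre duality gives the first assertion of (a). The second follows from the cohomology sequence of $\cE\subset\cE(n\infty)$ for large $n$.

The valence formula, applied to the determinant of a meromorphic frame, gives
\[
\deg\cE=\frac{pk}{12}-\operatorname{tr}L-\sum_{z_0}\sum_i\frac{n_i}{m},
\]
where $z_0$ runs over the two elliptic classes. Now pass to $\cE^-(k,\rho^\vee)$. Both $j$ and the eigenvalues of $\rho(\gamma)$ are inverted, so the $n_i$ do not change. At the cusp the parameter is $e^{-2\pi iz}$ and the basis is $e^{-2\pi izL^\top}$. The degree is therefore the same, and (b) follows from Riemann--Roch.

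For (c), suppose that the components of a nonzero holomorphic form span a space of dimension $d\le p$. The Wronskian of a basis is a nonzero holomorphic scalar form of weight $d(k+d-1)$ with a character of finite order. Hence $k\ge1-d$.
\end{proof}

We shall use two other standard facts. If $F\in\cM^\pm(k,\rho)$ and $G\in\cM^\pm(2-k,\rho^\vee)$, then $G^\top F$ has constant term $0$ by the residue theorem. If $k\le1$, then $(d/dz)^{1-k}$ intertwines the actions of weights $k$ and $2-k$ (Bol's identity), and it is injective on cuspidal expansions.

\begin{lemma}\label{low}
Let $k\le1$, and suppose that $\cH^\pm(2-k,\rho^\vee)=0$ and $\cS^\mp(2-k,\rho^\vee)=0$ for one choice of sign. Then $\cS^\mp(k,\rho^\vee)$, $\cS^\pm(k,\rho)$ and $\cH^\mp(2-k,\rho)$ all vanish.
\end{lemma}

\begin{proof}
The first space vanishes by Bol's identity. Lemma \ref{dual}(b) then says that the dimensions of the other two have sum $0$.
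\end{proof}

\subsection{The Petersson pairing}

A form $G\in\cH^-(k,\rho^\vee)$ has an expansion
\begin{equation}\label{Gexp}
G(w)=\sum_{\nu\succeq0}e^{-2\pi i(\nu+N^\top)w}\xi_\nu ,
\end{equation}
where $\xi_\nu^\top$ vanishes on the generalized eigenspaces other than $V_\nu$. For $F\in\cS^+(k,\rho)$ put
\[
(F,G)=\lim_{\epsilon\downarrow0}\int_{\mathfrak R}G(\bar\tau)^\top F(\tau)\,y^{k-2}e^{-\epsilon y}\,dx\,dy ,
\]
where $\tau=x+iy$ and $\mathfrak R$ is the standard fundamental region. For $y\ge1$, the integral of $G(\bar\tau)^\top F(\tau)$ over $x$ is $\sum_{\nu\succ0}\xi_\nu^\top e^{-4\pi(\nu+N)y}a_\nu$. The terms with $\Re\nu>0$ decay exponentially. The finitely many others oscillate, and for them the limit exists by integration by parts. The factor $e^{-\epsilon y}$ is needed only for these terms.

The \emph{Petersson pairing in weight $k$} is the restriction of $(\ ,\ )$ to $\cS^+(k,\rho)\times\cS^-(k,\rho^\vee)$. For unitary $\rho$, the map $G\mapsto\overline{G(\bar\tau)}$ turns it into the usual inner product. Let $d^+$ and $d^-$ be the dimensions of its radicals in the first and second factors. Lemma \ref{dual}(b) gives
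\begin{equation}\label{rad}
d^++\dim\cH^-(2-k,\rho)=d^-+\dim\cH^+(2-k,\rho^\vee).
\end{equation}

\section{Poincar\'e series}

\subsection{Definition and formal properties}

A \emph{seed} is a finite sum
\[
\ph(z)=\sum_{\nu\in\Lambda} e^{2\pi i(\nu+N)z}v_\nu,\qquad v_\nu\in V_\nu .
\]
It is entire and satisfies $\ph|T=\ph$. We call it a \emph{cuspidal seed} if all its exponents are $\succ0$. For $x\in\mathbb Q\cup\{\infty\}$ put $\ph_x=\ph|M$, where $M\in\Gamma$ and $Mx=\infty$. Then $\ph_x$ is holomorphic on $\C\setminus\{x\}$ and $\ph_x|\gamma=\ph_{\gamma^{-1}x}$.

The Poincar\'e series of $\ph$ is the formal sum $\sum_x\ph_x$. Each column of the matrix-valued series of \cite{KM2} is such a sum, and the seeds that occur in this way span the space of all seeds. So we may work one column at a time. The term $M=ST^n$ of (\ref{KM}) is
\begin{equation}\label{terms}
(\tau+n)^{-k}\rho(T)^{-n}\rho(S)^{-1}e^{-2\pi iL/(\tau+n)} ,\qquad n\in\Z.
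\end{equation}
This is unbounded if $\rho(T)$ has an eigenvalue off the unit circle.

Let $\ell(x)$ be the sum of the partial quotients of $|x|$, including the integer part, and let $\ell(\infty)=0$. Note that $\ell(Sx)=\ell(x)$. Set
\begin{equation}\label{gen}
\psi(t,z)=\sum_{x<0}t^{\ell(x)}\ph_x(z),\qquad
P_\ph(t,z)=\sum_xt^{\ell(x)}\ph_x(z)=(\ph+\psi)|(1+S).
\end{equation}
Every negative rational is $W^{-1}(-1)$ for a unique word $W$ in $T$ and $U$, and the length of $W$ is $\ell(x)-1$. Both $T$ and $U$ preserve each sector $|\arg z|\le\pi-\delta$, and on such a sector $\ph_{-1}(z)=O((1+|z|)^{-k})$. It follows that $\ph_x=\ph_{-1}|W$ is bounded by $C^{\ell(x)}$ on any given compact subset of $\C'$. So $\psi$ converges there for small $t$, and
\begin{equation}\label{three}
\psi=t(\ph_{-1}+\psi|T+\psi|U).
\end{equation}

We will see in Subsection \ref{transfer} that $\psi(t,\cdot)$ always continues meromorphically, with values in the holomorphic functions on $\C'$, to a star-shaped domain
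\[
\cD=\{|t|<t_0\}\cup\{0<|t|<1,\ -\eta<\arg t<0\}.
\]
Here $t_0,\eta>0$ are small and depend only on $\rho$. The sector serves to avoid possible branch points on $(0,1)$, which arise from positive eigenvalues of $\rho(T)$.

\begin{defn}\label{def}
The Poincar\'e series of $\ph$ is \emph{summable} if $\psi(t,\cdot)$ tends to a limit $\psi$, locally uniformly on $\C'$, as $t\to1$ in $\cD$. Its sum is then $P_\ph=(\ph+\psi)|(1+S)$, and $P_\ph^\pm$ is the restriction of $P_\ph$ to $\hp^\pm$. The weight $k$ is \emph{regular} for $\rho$ if, for every seed $\ph$, the series is summable and $P^+_\ph-\ph$ is cuspidal.
\end{defn}

As with a bilateral series, the halves $x<0$ and $x>0$ are required to be summable separately. For $k\ge p+2$ this does not affect which weights are regular (Corollary \ref{high}).

If the series is summable then, by (\ref{three}) and $\ph|U=\ph_{-1}$, the function $\chi=\ph+\psi$ satisfies
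\begin{equation}\label{LZ}
\chi=\chi|T+\chi|U .
\end{equation}
The invariance of $P_\ph$ is a formal consequence.

\begin{lemma}\label{inv}
If an element $\chi$ of a right $PSL_2(\Z)$-module satisfies (\ref{LZ}), then $\chi|(1+S)$ is invariant.
\end{lemma}

\begin{proof}
Since $U=TST$ and $S=T(ST)^2$ in $PSL_2(\Z)$, we have
\begin{equation}\label{cyc}
\chi|(1+S)=\chi|T\,(1+ST+(ST)^2).
\end{equation}
The left side is fixed by $S$ and the right side by $ST$.
\end{proof}

\subsection{Summation over translates}

We first continue the sums $\sum_{n\ge1}t^nf|T^{\sigma n}$, where $\sigma=\pm1$. Put $E(u)=e^{-u}\rho(T)^{-1}$. The eigenvalues of $tE(u)^\sigma$ are $e^{s_\nu-\sigma u}$, where
\[
s_\nu=\log t-2\pi i\sigma\nu,\qquad\nu\in\Lambda .
\]
Choose $t_0$ with $t_0\|\rho(T)^{\pm1}\|\le1/2$. Choose $\eta\in(0,\pi/2)$ smaller than every nonzero $2\pi|\Re\nu|$. For $t$ in the sector, the $s_\nu$ with $\Re\nu\ne0$ have real parts bounded above and imaginary parts bounded away from $0$. We fix $\beta\in(0,\pi/4)$ so small that they stay at a positive distance from the ray $e^{i\beta}\R_{\ge0}$, and also so small that
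\begin{equation}\label{order}
\pm\nu\succ0\iff\pm(\Re\nu+\tan\beta\;\Im\nu)>0\qquad(\nu\in\Lambda).
\end{equation}
If $\Re\nu=0$ then $\Im s_\nu=\arg t\le0$, so $|s-s_\nu|\ge|s|\sin\beta+|\arg t|$ for $s$ on the ray. If moreover $\nu\ne0$ and $t$ is near $1$, then $s_\nu$ is near a nonzero real number, hence away from the ray. Treating each Jordan block separately, we obtain
\begin{equation}\label{res}
\|(1-tE(u)^\sigma)^{-1}\|\le C(1+|u|^{-\mu}),\qquad u\in\sigma e^{i\beta}\R_{>0}.
\end{equation}
Here we may take $\mu=p$ on all of $\cD\cup\{1\}$, $\mu=b$ near $t=1$, and $\mu=0$ on compact subsets of $\cD$.

Let $f$ be holomorphic outside a compact set $Z\subseteq\{|z|\le r\}$. Suppose first that $|z^nf(z)|\le B$ for $|z|>r$, where $n\ge1$. If $f=\sum_{l\ge n}c_lz^{-l}$, its Borel transform is $\hat f(u)=\sum_l c_lu^{l-1}/(l-1)!$. Cauchy's estimates give
\begin{equation}\label{borel}
|\hat f(u)|\le B\,|u|^{n-1}e^{r|u|}/(n-1)! .
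\end{equation}
We have $f(z)=\int_0^{e^{i\theta}\infty}\hat f(u)e^{-zu}du$ when $\Re(ze^{i\theta})>r$, and the transform of $f|T$ is $E\hat f$. For $t\in\cD$ define
\begin{equation}\label{R}
R_t^\sigma f(z)=\sum_{l=1}^mt^l(f|T^{\sigma l})(z)+\int_0^{\sigma e^{i\beta}\infty}(tE(u)^\sigma)^{m+1}(1-tE(u)^\sigma)^{-1}\hat f(u)e^{-zu}\,du ,
\end{equation}
where $m\ge0$ is any integer with $\Re((\sigma z+m)e^{i\beta})>r$. The value does not depend on $m$. It is holomorphic in $t\in\cD$ and in $z\notin\bigcup_{l\ge1}(Z-\sigma l)$, and for $|t|<t_0$ it equals $\sum_{l\ge1}t^lf|T^{\sigma l}$.

On polynomials we put $R^\sigma_tf=f|tT^\sigma(1-tT^\sigma)^{-1}$. This is possible because $1-t\rho(T)^{-\sigma}$ is invertible for $t\in\cD$. By linearity, $R^\sigma_tf$ is now defined whenever $f$ has at most a pole at $\infty$. Continuation from small $t$ shows that $R_t^\sigma$ commutes with $|T$ and with $d/dz$, and that
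\begin{equation}\label{shift}
R_t^\sigma f=t(f+R_t^\sigma f)|T^\sigma .
\end{equation}

Call $f$ \emph{admissible} if $b=0$ or $f=O(z^{-b-1})$. For admissible $f$ the definitions and identities extend to $t=1$, and we write $R^\sigma=R^\sigma_1$. By (\ref{res}), (\ref{borel}) and dominated convergence, $R^\sigma_tf\to R^\sigma f$ as $t\to1$, locally uniformly in $z$ and uniformly for bounded families of $f$.

\begin{lemma}\label{lip}
Let $f$ be admissible.

\noindent
(a) If $f$ vanishes at $\infty$, then $R^\sigma f(z)\to0$ as $z\to\infty$ in the half-plane $\sigma\Re(ze^{i\beta})\ge0$.

\noindent
(b) The function $f+R^+f+R^-f$ is fixed by $T$, and it is cuspidal both for $\Im z>r$ and for $\Im z<-r$.
\end{lemma}

\begin{proof}
For $t=1$ the integrand in (\ref{R}) is holomorphic at $0$. Its poles are among the points $-2\pi i\nu$ with $0\neq\nu\in\Lambda$. These lie in a vertical strip, and by (\ref{order}) they are below or above the line $e^{i\beta}\R$ according as $\nu\succ0$ or $\nu\prec0$. So each ray may be turned through a small angle $\pm\delta$. For large $z$ in the half-plane of (a), on one of the two turned rays we have $\Re(zu)\ge|zu|\sin\delta$. Taking $m=0$ on that ray proves (a).

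For a polynomial the sum in (b) is zero, so we may assume that $f$ vanishes at $\infty$. Turn both rays downward through $\delta$. They then bound a sector $\Sigma$ of opening $\pi-2\delta$. There is an open sector of values of $z$, pointing in the direction $ie^{-i\beta}$, for which $\Re(zu)\ge(r+1)|u|$ on $\Sigma$. For these $z$, (\ref{R}) with $m=0$ gives
\[
(f+R^+f+R^-f)(z)=\int_{\partial\Sigma}(1-E(u))^{-1}\hat f(u)e^{-zu}\,du ,
\]
where the path runs from left to right. The matrix $(1-E(u))^{-1}$ has period $2\pi i$ and is bounded away from its poles. So the integral is $-2\pi i$ times the sum of the residues at $u=-2\pi i\nu$, $\nu\succ0$, and this sum converges locally uniformly in $z$. Each residue is $e^{2\pi i\nu z}$ times a polynomial. It is fixed by $T$, because applying $1-T$ multiplies the integrand by $1-E(u)$ and removes the pole. The sum is therefore the expansion (\ref{qexp}). Turning the rays upward treats $\Im z<-r$.
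\end{proof}

\subsection{Summability of $P_\ph$}\label{transfer}

For small $t$ put
\[
g_\sigma=\sum_{\sigma x\le-1}t^{\ell(x)}\ph_x,\qquad f_\sigma=g_{-\sigma}|S=\sum_{-1\le\sigma x<0}t^{\ell(x)}\ph_x ,
\]
where $x$ runs over $\mathbb Q$. Since $\ell(x-\sigma n)=\ell(x)+n$ for $\sigma x<0$ and $n\geq0$, we have
\begin{gather}
g_\sigma=t\ph_{-\sigma}+R_t^\sigma f_\sigma,\label{geq}\\
\psi=f_++R_t^+f_+,\qquad\psi|S=f_-+R_t^-f_-,\label{psig}\\
g_+=t\ph_{-1}+t\psi|T,\qquad g_-=t\ph_1+t\psi|ST^{-1}.\label{gpsi}
\end{gather}

Let $\Omega=\{|z-1|<3/2\}$ and $\kappa=(1+\sqrt5)/2$. Let $X$ be the Banach space of pairs $g=(g_+,g_-)$, where $g_\sigma:\sigma\Omega\to V$ is bounded and holomorphic, with the norm
\[
\|g\|=\max_\sigma\sup_{z\in\Omega}|z+\kappa|^k|g_\sigma(\sigma z)| .
\]
Let $\Delta$ be the closed disc with diameter $[-2,2/5]$, so that $z\notin\Delta$ exactly when $1/z\in\Omega$. For $g\in X$, the function $f_\sigma=g_{-\sigma}|S$ is holomorphic off $\sigma\Delta$ and is $O(z^{-k})$. Define
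\[
(K(t)g)_\sigma=R_t^\sigma(g_{-\sigma}|S).
\]
This function is holomorphic for $\sigma\Re z>-3/5$ and is $O(\|g\|)$ on compact subsets of that half-plane. The half-plane contains the closure of $\sigma\Omega$, so $K(t)$ is a compact operator on $X$ by Montel's theorem. It is holomorphic in $t\in\cD$, and $K(0)=0$. If
\begin{equation}\label{J}
b<\max(k,1),
\end{equation}
then $f_\pm$ are admissible, $K(1)$ is defined and compact, and $K(t)\to K(1)$ in norm. With $\ph_*=(\ph_{-1},\ph_1)\in X$, equation (\ref{geq}) reads
\begin{equation}\label{fred}
(1-K(t))g=t\ph_* .
\end{equation}

\begin{lemma}\label{ext}
Let $t\in\cD$, or let $t=1$ and assume (\ref{J}). Suppose that $g\in X$ satisfies (\ref{fred}). Then $f_\sigma$ extends holomorphically to $\C\setminus\sigma[-1,0]$. The function $\psi=f_++R_t^+f_+$ is holomorphic on $\C'$ and satisfies (\ref{three}), (\ref{psig}) and (\ref{gpsi}). On each compact subset of $\C'$ it is given by a linear map of $(g,\ph)$ which is bounded in $g$, holomorphic in $t\in\cD$, and continuous at $t=1$ if (\ref{J}) holds.
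\end{lemma}

\begin{proof}
Put $\Delta_0=\Delta$ and $\Delta_{l+1}=\{0\}\cup\bigcup_{n\ge1}(\Delta_l-n)^{-1}$. These sets are compact and contain $[-1,0]$. If both $f_\sigma$ are holomorphic off $\sigma\Delta_l$, then (\ref{geq}) extends $g_\sigma$ to the complement of $\sigma\bigcup_{n\geq1}(\Delta_l-n)$, and hence extends $f_{-\sigma}$ to the complement of $-\sigma\Delta_{l+1}$. The maps $z\mapsto1/(z-n)$ send $\Delta$ into the disc with diameter $[-5/3,0]$, which is compact in the interior of $\Delta$. So they contract the hyperbolic metric of that interior by a uniform factor. They also preserve $[-1,0]$. Thus the $\Delta_l$ decrease to $[-1,0]$. This gives the extension. It also gives the last assertion, since any compact set is reached in finitely many steps.

By (\ref{geq}) we have $\psi=g_-|S+g_+-t\ph_{-1}$. Applying $S$ gives the second half of (\ref{psig}). Then (\ref{shift}) and (\ref{geq}) give (\ref{gpsi}), and substituting (\ref{gpsi}) in the expression for $\psi$ gives (\ref{three}).
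\end{proof}

By the analytic Fredholm theorem, $(1-K(t))^{-1}$ is meromorphic on $\cD$. For small $t$, the series $g_\pm$ define an element of $X$ by (\ref{gpsi}), and it is the unique solution of (\ref{fred}). Lemma \ref{ext}, applied to
\[
g(t)=t(1-K(t))^{-1}\ph_*,
\]
therefore gives the promised continuation of $\psi(t,\cdot)$. It also shows that \emph{all Poincar\'e series of weight $k$ are summable if (\ref{J}) holds and $1-K(1)$ is invertible}. In the other direction, (\ref{gpsi}) shows that $g(t)$ converges in $X$ whenever the series is summable.

\begin{propn}\label{norm}
There is a constant $C$, depending only on $\rho$, such that $\|K(t)\|\le C\kappa^{-k}$ for all $k>p$ and all $t\in\cD\cup\{1\}$.
\end{propn}

\begin{proof}
Let $\|g\|=1$. We treat $\sigma=+1$, the other sign being symmetric. Implied constants depend only on $\rho$. The definition of the norm gives
\[
|f_+(z)|\ll|1+\kappa z|^{-k}\qquad(z\notin\Delta).
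\]
Let $z\in\Omega$, and take $m=20$ in (\ref{R}). Since $1/\kappa=\kappa-1$ and $\Re(z+\kappa)>0$, we have
\[
|1+\kappa(z+l)|=\kappa|z+\kappa+l-1|\ge\kappa|z+\kappa|\qquad(l\geq1).
\]
So the finite sum contributes $O(\kappa^{-k})$ to the norm.

For $|z|>2$ we have $|1+\kappa z|\ge(\kappa-\frac12)|z|\ge|z|$. Hence (\ref{borel}) holds with $n=k$, $r=2$ and $B\ll1$. On $\Omega$ we have $|z|<5/2$, and $21\cos\beta>29/2$. By (\ref{res}) the integral in (\ref{R}) is
\[
\ll\frac1{(k-1)!}\int_0^\infty(1+s^{-p})s^{k-1}e^{-10s}\,ds\ll10^{-k}.
\]
As $|z+\kappa|<5$ on $\Omega$, it contributes $O(2^{-k})$ to the norm.
\end{proof}

\subsection{$q$-expansions of the sums}

\begin{propn}\label{pp}
(a) Assume (\ref{J}). Let $g$ be any solution of (\ref{fred}) at $t=1$, let $\psi$ be as in Lemma \ref{ext}, and put $P=(\ph+\psi)|(1+S)$. Then $P$ is invariant, and $P-\ph$ is cuspidal on both half-planes.

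\noindent
(b) In any weight, if the series of $\ph$ is summable, then $P_\ph^\pm\in\cM^\pm(k,\rho)$ and the exponents of $P^\pm_\ph-\ph$ satisfy $\pm\nu\succeq0$.
\end{propn}

\begin{proof}
Invariance follows from Lemma \ref{inv}. In both cases (\ref{gpsi}) holds at $t=1$. It gives $f_+=\ph_{-1}+\psi|U$ and $f_-|T=\ph_0+\psi|U$. Since $\ph_{-1}=\ph_0|T$, we have
\begin{equation}\label{ff}
f_+=(f_-+\ph_0)|T-\ph_0 .
\end{equation}
In case (a) all the functions here are admissible. By (\ref{shift}), $R^-(h|T)=h+R^-h$ for admissible $h$. Therefore $R^-f_+=\ph_0+f_-+R^-f_-=(\ph+\psi)|S$, and
\[
P-\ph=f_++R^+f_++R^-f_+ .
\]
Now apply Lemma \ref{lip}(b).

In case (b), differentiate (\ref{psig}) $n$ times, with $n$ so large that the $f_\pm^{(n)}$ are $O(z^{-b-1})$. Since $g(t)$ converges in $X$, we may then let $t\to1$, at least for $|\Im z|$ large. Identity (\ref{ff}) may also be differentiated. The argument just given shows that $(P_\ph-\ph)^{(n)}$ is cuspidal on both half-planes, and (b) follows.
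\end{proof}

We can now remove the hypothesis on $\rho(T)$ from the theorem of Knopp and Mason. Below, $s!$ denotes the value of the gamma function at $s+1$.

\begin{thm}\label{large}
Let $\rho$ be any representation of $\Gamma$. All sufficiently large weights $k$ are regular for $\rho$. In these weights, for every seed $\ph$,
\[
P_\ph(\tau)=\lim_{\substack{t\to1\\ t\in\cD}}\ \lim_{\delta\downarrow0}\ \sum_{x\in\mathbb Q\cup\{\infty\}}\frac{t^{\ell(x)}}{(\delta\ell(x))!}\,\ph_x(\tau)\qquad(\tau\in\hp^+)
\]
is a meromorphic vector-valued modular form with the same principal part as $\ph$. The series on the right converges absolutely for each $t$ and each $\delta>0$.
\end{thm}

\begin{proof}
Take $k>p$ with $C\kappa^{-k}<1$ in Proposition \ref{norm}. Then (\ref{J}) holds, and $1-K(t)$ is invertible on $\cD\cup\{1\}$. So $k$ is regular by Proposition \ref{pp}(a), and $P_\ph(t,\tau)$ is holomorphic for $t\in\cD$. Mittag-Leffler's theorem \cite[Theorem 32]{Ha} states that if $\sum a_nt^n$ continues holomorphically to a domain star-shaped about $0$, then $\sum a_nt^n/(\delta n)!$ tends to the continuation there as $\delta\downarrow0$. This gives the formula. Absolute convergence follows from the exponential bound of Subsection 3.1.
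\end{proof}

\section{Determination of the regular weights}

This Section is devoted to the proof of the following result.

\begin{thm}\label{main}
Let $\rho$ be any representation of $\Gamma$, and let $k$ be any integer with $\rho(-I)=(-1)^kI$. Then $k$ is regular for $\rho$ if, and only if, the following conditions hold:
\begin{itemize}
\item[(i)] $\rho(T)$ has no Jordan block with eigenvalue $1$ and size at least $k$;
\item[(ii)] $\cH^+(2-k,\rho^\vee)=\cH^-(2-k,\rho^\vee)=0$;
\item[(iii)] the Petersson pairing in weight $k$ is perfect.
\end{itemize}
In that case every element of $\cM^+(k,\rho)$ is $P^+_\ph$ for some seed $\ph$, and every cusp form is $P^+_\ph$ for some cuspidal seed. If also $k\ge2$, then
\begin{equation}\label{pet}
(P_\ph^+,G)=(k-2)!\sum_{\nu\succ0}\xi_\nu^\top\bigl(4\pi(\nu+N)\bigr)^{1-k}v_\nu
\end{equation}
for all cuspidal seeds $\ph$ and all $G\in\cS^-(k,\rho^\vee)$, written as in (\ref{Gexp}).
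\end{thm}

Condition (i) is a restatement of (\ref{J}). We denote the right side of (\ref{pet}) by $[\ph,G]$, and use the same notation for $G\in\cH^-(k,\rho^\vee)$. If $[\ph,G]=0$ for all cuspidal seeds, then $\xi_\nu=0$ for all $\nu\succ0$.

\subsection{Petersson's formula}

In this Subsection $k\ge2$. Let $\chi$ be a holomorphic solution of (\ref{LZ}) on $\C'$, and let $P^\pm$ be the restrictions of $\chi|(1+S)$ to $\hp^\pm$. For $(z,w)\in\hp^+\times\hp^-$ set
\begin{equation}\label{Phi}
\Phi(z,w)=\int_w^z\chi(u)(u-w)^{k-2}du+\int_w^z(\chi|S)(u)(u-w)^{k-2}du .
\end{equation}
The first path crosses $\R$ only on the positive axis, and the second only on the negative axis.

Let $\Gamma$ act on functions of $(z,w)$ by
\[
(\Psi|\gamma)(z,w)=j(\gamma,w)^{k-2}\rho(\gamma)^{-1}\Psi(\gamma z,\gamma w),
\]
and let $\Psi$ be the first integral in (\ref{Phi}). Since $\gamma u-\gamma w=(u-w)/(j(\gamma,u)j(\gamma,w))$, a change of variable shows that $\Psi|\gamma$ is the corresponding integral of $\chi|\gamma$ along a path in $\gamma^{-1}\C'$. As $T$ and $U$ map $\C'$ into itself, $\Psi$ satisfies (\ref{LZ}). Moreover $\Phi=\Psi|(1+S)$. So $\Phi$ is invariant by Lemma \ref{inv}. Differentiation gives
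\begin{equation}\label{dPhi}
\partial_z\Phi=(z-w)^{k-2}P^+(z),\qquad\partial_w^{k-1}\Phi=(-1)^{k-1}(k-2)!\,P^-(w).
\end{equation}

\begin{propn}\label{stokes}
Let $\ph$ be a cuspidal seed, possibly $0$. Suppose that $P^+$ is cuspidal and that all exponents of $P^--\ph$ are $\preceq0$. If $G\in\cH^-(k,\rho^\vee)$ and $\xi_0^\top N=0$, then
\[
(P^+,G)=[\ph,G]+(2i)^{1-k}\int_0^1\xi_0^\top\Phi(z+x,w+x)\,dx
\]
for any $(z,w)$. In particular $(P^+,G)=[\ph,G]$ if $G$ is a cusp form.
\end{propn}

\begin{proof}
The $1$-form $G(\bar\tau)^\top\Phi(\tau,\bar\tau)\,d\bar\tau$ on $\hp^+$ is $\Gamma$-invariant. Its exterior derivative is $-(2i)^{k-1}G(\bar\tau)^\top P^+(\tau)y^{k-2}dx\wedge dy$. For $Y>1$, Stokes' theorem gives
\begin{equation}\label{trunc}
\int_{\mathfrak R,\ y\le Y}G(\bar\tau)^\top P^+(\tau)y^{k-2}dx\,dy=(2i)^{1-k}\int_0^1G(x-iY)^\top\Phi(x+iY,x-iY)\,dx .
\end{equation}

Integrating the first equation of (\ref{dPhi}) term by term, we obtain
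\[
\Phi(z,w)=\sum_{\nu\succ0}e^{2\pi i(\nu+N)z}Q_\nu(z-w)+H(w),
\]
where the $Q_\nu$ are $V_\nu$-valued polynomials of degree at most $k-2$. The function $H$ is holomorphic on $\hp^-$ and satisfies $H(w+1)=\rho(T)H(w)$. Let $h_\nu$ be its coefficients in (\ref{qexp}). The second equation of (\ref{dPhi}) and the hypothesis on $P^-$ give
\[
h_\nu=(-1)^{k-1}(k-2)!\,(2\pi i(\nu+N))^{1-k}v_\nu\qquad(\nu\succ0).
\]
So the right side of (\ref{trunc}) equals
\[
[\ph,G]+(2i)^{1-k}\xi_0^\top h_0+(2i)^{1-k}\sum_{\nu\succ0}\xi_\nu^\top e^{-4\pi(\nu+N)Y}Q_\nu(2iY).
\]
If $I(Y)$ denotes this quantity, then $(P^+,G)=\lim_{\epsilon\downarrow0}\epsilon\int_1^\infty I(Y)e^{-\epsilon Y}dY$. The last sum contributes $0$ to the limit, since it consists of finitely many oscillating exponential polynomials and a decaying remainder. Finally, $\xi_0^\top h_0$ is the integral in the statement, because $\xi_0^\top N=0$.
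\end{proof}

\subsection{Sufficiency of the conditions}\label{suff}

Assume (i)--(iii). We show that $1-K(1)$ is injective. It is then invertible, since $K(1)$ is compact, and $k$ is regular by Subsection \ref{transfer} and Proposition \ref{pp}(a).

Let $K(1)g=g$, and let $\psi=\chi$ and $P^\pm$ be attached to $g$ and the seed $0$. By Proposition \ref{pp}(a), $P^\pm\in\cS^\pm(k,\rho)$. We claim that $P^+$ and $P^-$ vanish. For $k\le1$ this follows from (ii) and Lemma \ref{low}. For $k\ge2$, Proposition \ref{stokes} and (iii) give $P^+=0$. By (\ref{dPhi}), $\Phi$ then depends only on $w$ and belongs to $\cH^-(2-k,\rho)$. This space is zero by (\ref{rad}). Hence $\Phi=0$ and $P^-=0$.

Thus $\psi=-\psi|S$ off the real axis. The left side is holomorphic across the positive axis and the right side across the negative axis. So $\psi$ extends to $\C\setminus\{0\}$ and has a Laurent series $\sum\psi_nz^n$. Apply Lemma \ref{lip}(a) to the two expressions (\ref{psig}), noting that $R^\sigma$ does not raise the degree of a polynomial. The two half-planes cover $\C$, so $\psi(z)=o(|z|^{\max(1-k,0)})$ at $\infty$. Also, $\psi=-\psi|S$ shows that the set of $n$ with $\psi_n\ne0$ is symmetric under $n\mapsto-k-n$. This set is therefore contained in
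\[
[1-k,-1]\quad\text{if }k\ge2,\qquad [0,-k]\quad\text{if }k\le0,
\]
and it is empty if $k=1$.

If $k\ge2$, the equation $\Phi=0$ says that $\oint\psi(u)(u-w)^{k-2}du=0$ for all $w\in\hp^-$, where the integral is taken around $0$. So $\psi_n=0$ for $1-k\le n\le-1$, and $\psi=0$.

If $k\le0$, then $\psi$ is a polynomial of degree at most $-k$, and both sides of (\ref{cyc}) vanish. So $T\mapsto0$, $S\mapsto\psi$ extends to a cocycle $\gamma\mapsto\psi_\gamma$ of $PSL_2(\Z)$. Consider the equations $F|\gamma-F=\psi_\gamma$ $(\gamma\in\Gamma)$ for a holomorphic cuspidal $F$. They have solutions locally on the compactification of $\Gamma\backslash\hp^+$: average over the finite stabilizers, and take $F=0$ near $i\infty$. Differences of local solutions are sections of $\cE^+(k,\rho)$, and $H^1(\cE^+(k,\rho))=0$ by (ii). So there is a global solution $F$. By Bol's identity $F^{(1-k)}\in\cS^+(2-k,\rho)$, which is zero by Lemma \ref{low}. Hence $F=0$ and $\psi=0$.

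In all cases $g=0$, by (\ref{gpsi}).

\subsection{Necessity of the conditions}

Assume that $k$ is regular. Every finite principal part occurs on $\hp^+$, so $\cH^+(2-k,\rho^\vee)=0$. We first show that
\begin{equation}\label{step}
\text{(iii) holds and }\ \cH^-(2-k,\rho)=0 .
\end{equation}
If $k\ge2$, Propositions \ref{pp}(b) and \ref{stokes} give (\ref{pet}). Therefore $d^-=0$, and (\ref{step}) follows from (\ref{rad}). If $k\le1$, take $G\in\cS^-(2-k,\rho^\vee)$ and a cuspidal seed $\ph$. By Proposition \ref{pp}(b), the constant term of $G^\top P_\ph^-$ is $\sum_\nu\xi_\nu^\top v_\nu$. It must vanish for every $\ph$, so $\cS^-(2-k,\rho^\vee)=0$. Now Lemma \ref{low} gives (\ref{step}), both spaces in the pairing being zero.

\medskip
Next we prove (i). Suppose that $b\ge\max(k,1)$. Choose a linear form $\lambda$ on $V$, vanishing on the generalized eigenspaces other than $V_0$, such that $\xi^\top=\lambda N^{b-1}\ne0$. Then $\xi^\top N=0$ and $\xi^\top\rho(T)=\xi^\top$. By (\ref{step}) and Lemma \ref{dual}(a) there is
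\[
G\in\cH^-(k,\rho^\vee)\quad\text{with }\xi_0=\xi .
\]
Choose $v\in V_0$ with $\xi^\top v=1$, and let $\ph^\circ$ be the seed $e^{2\pi iNz}v$. Thus $\xi^\top\ph^\circ=1$.

\medskip\noindent
Case A: $k\le0$. We have $G^{(1-k)}\in\cS^-(2-k,\rho^\vee)=0$, so $G$ is the constant $\xi$. This forces $k=0$ and $\xi^\top\rho(\gamma)=\xi^\top$ for all $\gamma$. Hence $\xi^\top\ph^\circ_x=1$ for all $x$, and
\[
\xi^\top P_{\ph^\circ}(t,z)=\sum_xt^{\ell(x)}=2+\frac{2t}{1-2t}.
\]
This vanishes at $t=1$. So $\xi^\top(P^+_{\ph^\circ}-\ph^\circ)=-1$, contrary to regularity.

\medskip
Before taking up the other cases we make a calculation, valid for $k\geq1$ and any seed $\ph$. Since $g(t)$ converges, $f_+(t,z)=a(t)z^{-k}+O(z^{-k-1})$ uniformly for $t$ near $1$, and $a(t)\to a(1)$. On $V_0$ the series defining $R_t^+$ converges for $|t|<1$. So (\ref{psig}) gives
\begin{align*}
\lambda\bigl(\psi(t,1)-f_+(t,1)\bigr)&=\sum_{n\ge1}t^n\lambda e^{-2\pi inN}f_+(t,1+n)\\
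&=\frac{(-2\pi i)^{b-1}}{(b-1)!}\sum_{n\ge1}t^nn^{b-1-k}\bigl(\xi^\top a(t)+O(1/n)\bigr).
\end{align*}
Let $t=e^{-(1+i)\epsilon}$ and $\epsilon\downarrow0$. Then $|\sum t^nn^{b-1-k}|$ has exact order $\epsilon^{k-b}$ if $b>k$, and $\log(1/\epsilon)$ if $b=k$. The sum $\sum|t|^nn^{b-2-k}$ has smaller order. The left side stays bounded, so $\xi^\top a(1)=0$.

Thus at $t=1$ the function $\xi^\top f_+$ is $O(z^{-k-1})$, and it has a primitive $h=O(z^{-k})$ on $\C\setminus[-1,0]$. From (\ref{three}) and $P_\ph|T=P_\ph$ we have
\[
\psi-\psi|T=f_+=\chi|ST-\chi|S .
\]
It follows by differentiation that there are constants $C_1,C_2$ with
\begin{equation}\label{means}
\int_0^1\xi^\top\psi(z+x)\,dx=C_1-h(z),\qquad\int_0^1\xi^\top(\chi|S)(z+x)\,dx=C_2+h(z)
\end{equation}
on $\C'$ and on $\C\setminus[-1,\infty)$, respectively. Both domains are connected. So the periodic function $\xi^\top(P_\ph-\ph)$ has the same mean value $C_1+C_2$ on \emph{both} half-planes. By regularity, $C_1+C_2=0$.

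\medskip\noindent
Case B: $k=1$. By Proposition \ref{pp}(b), $P^-_{\ph^\circ}\in\cH^-(1,\rho)$, and we have just seen that $\xi^\top P^-_{\ph^\circ}$ has mean value $1$. So $G^\top P^-_{\ph^\circ}$ has constant term $1$, contrary to the residue theorem.

\medskip\noindent
Case C: $k\ge2$. By (iii) we may subtract a cusp form from $G$ so that $(F,G)=0$ for all $F\in\cS^+(k,\rho)$. Let $\ph$ be a cuspidal seed, so that $\xi^\top\ph$ has mean value $0$. From (\ref{Phi}), (\ref{means}) and $C_1+C_2=0$ we get
\[
\int_0^1\xi^\top\Phi(z+x,w+x)\,dx=-\oint h(u)(u-w)^{k-2}du ,
\]
where the contour surrounds $[-1,0]$. This is zero because the integrand is $O(u^{-2})$. Proposition \ref{stokes} now gives $[\ph,G]=0$ for all cuspidal seeds. So $G$ is the nonzero constant $\xi$, which is impossible in nonzero weight.

\medskip
This proves (i). Proposition \ref{pp}(a) then shows that every finite principal part occurs on $\hp^-$ as well. Hence $\cH^-(2-k,\rho^\vee)=0$, and (ii) holds.

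\medskip
It remains to prove the spanning assertions. For $k\le1$ we have seen that $\cS^+(k,\rho)=0$. For $k\ge2$, formula (\ref{pet}) shows that no nonzero $G\in\cS^-(k,\rho^\vee)$ is orthogonal to all the $P_\ph^+$ with cuspidal seed. By (iii) these series exhaust $\cS^+(k,\rho)$. Finally, if $F\in\cM^+(k,\rho)$ has principal part $\ph$, then $F-P^+_\ph$ is a cusp form. This completes the proof of Theorem \ref{main}. \hfill$\Box$

\subsection{Further consequences}

\begin{cor}\label{abs}
Suppose that (\ref{KM}) converges absolutely at one point of $\hp^+$. Then $k$ is regular, and $P_\ph$ is the ordinary sum $\sum_x\ph_x$ for every seed. In particular these convergent series span $\cM^+(k,\rho)$, and those with cuspidal seeds span $\cS^+(k,\rho)$.
\end{cor}

\begin{proof}
For $c\neq0$ choose the representatives $M=\sm a*cd$ with $|a|\le|c|$. We have $|cz+d|\asymp|c|+|d|$ at a fixed point $z\in\hp^+$. The same holds uniformly on compact subsets of $\C'$ if $-d/c<0$. In both situations $Mz=a/c-1/(c(cz+d))$ is bounded. The hypothesis is therefore equivalent to
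\[
\sum_M\|\rho(M)^{-1}\|\,(|c|+|d|)^{-k}<\infty ,
\]
and it implies that $\psi(t,z)$ converges uniformly for $|t|\le1$ and $z$ in a compact subset of $\C'$. So every series is summable to its ordinary sum. If $b\ge1$, the terms (\ref{terms}) have norm $\gg n^{b-1-k}$, whence $k>b$. Thus (\ref{J}) holds, and $k$ is regular by Proposition \ref{pp}(a).
\end{proof}

\begin{cor}\label{high}
For every $\rho$, the Petersson pairing is perfect in all large weights. A weight $k\ge p+2$ is regular if, and only if, the pairing in weight $k$ is perfect. If it is not, there is a cuspidal seed $\ph$ such that the supremum of $|P_\ph(t,\cdot)|$ on any disc in $\hp^+$ tends to $\infty$ as $t\to1$.
\end{cor}

\begin{proof}
The first assertion follows from Theorems \ref{large} and \ref{main}. Let $k\ge p+2$. Then (i) is clear, and Lemma \ref{dual}(c) gives both (ii) and $\cH^-(2-k,\rho)=0$. This proves the second assertion.

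Suppose that the pairing is not perfect. By (\ref{rad}) there is a nonzero $G\in\cS^-(k,\rho^\vee)$ in its radical. Choose a cuspidal seed with $[\ph,G]\ne0$. By Propositions \ref{pp}(a) and \ref{stokes}, equation (\ref{fred}) has no solution at $t=1$. Since $K(1)$ is compact and $K(t)\to K(1)$, it follows that $\|g(t)\|\to\infty$. Suppose that $P_\ph(t_n,\cdot)$ is bounded on a disc for some sequence $t_n\to1$. A subsequence of $g(t_n)/\|g(t_n)\|$ converges to a fixed vector $g$ of $K(1)$ of norm $1$. By Lemma \ref{ext} the associated form $P^+$ vanishes on the disc, and so identically. But we saw in Subsection \ref{suff} that $P^+=0$ and $\cH^-(2-k,\rho)=0$ force $g=0$.
\end{proof}

The bound $p+2$ for the automatic validity of (ii) cannot be lowered. The vector $(\tau^{p-1},\dots,\tau,1)^\top$ is a holomorphic form of weight $1-p$ for the $(p-1)$st symmetric power of the standard representation, which is self-dual. So (ii) fails there for $k=p+1$.

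\section{Irregular weights in dimension six}

We finish by showing that the lower bound for the weight in Theorem \ref{large} must depend on more than $\rho(T)$. Put $\zeta=e^{\pi i/3}$, and let $V$ have a basis $e_\omega$ indexed by the sixth roots of unity. For real $\alpha\geq0$ define
\[
\rho_\alpha(T)e_\omega=e_{\omega/\zeta},\qquad\rho_\alpha(S)e_\omega=e^{\alpha\Re\omega}e_{-\omega}.
\]
Then $\rho_\alpha(S)^2=I$. Also $\rho_\alpha(ST)^3=I$, because $-\zeta^{-1}$ is a primitive cube root of unity. So $\rho_\alpha$ is a representation of $PSL_2(\Z)$ by matrices with nonnegative entries. For $\gamma=ST^{-1}ST=-\sm1112$ we find
\begin{equation}\label{diag}
\rho_\alpha(\gamma)e_\omega=e^{-\alpha\Re(\zeta\omega)}e_\omega,\qquad\rho_\alpha(T^{-1}\gamma T)e_\omega=e^{-\alpha\Re\omega}e_\omega .
\end{equation}
If $\alpha>0$, these two diagonal matrices separate the six coordinate lines, and $\rho_\alpha(T)$ permutes the lines transitively. Hence $\rho_\alpha$ is irreducible.

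\begin{thm}\label{six}
For every even $k\ge8$ there is $\alpha>0$ such that $k$ is not regular for $\rho_\alpha$. For this $\alpha$ the Petersson pairing in weight $k$ is degenerate, and $P_\ph(t,\cdot)$ is unbounded as $t\to1$ for some cuspidal seed $\ph$.
\end{thm}

\begin{proof}
Let $K_\alpha$ be the operator $K(1)$ for $\rho_\alpha$. As $\rho_\alpha(T)$ has finite order, it is given by the convergent series
\[
(K_\alpha g)_\sigma(\sigma z)=\sum_{n\ge1}(z+n)^{-k}\rho_\alpha(ST^{\sigma n})^{-1}g_{-\sigma}\Bigl(\frac{-\sigma}{z+n}\Bigr).
\]
It is compact and norm-continuous in $\alpha$, so its spectral radius $s(\alpha)$ is continuous.

The space $X$ is the complexification of the subspace of pairs that are real on the real axis. In this subspace consider the pairs for which $g_\sigma(\sigma x)$ has nonnegative entries for $0\le x\le1$ and both $\sigma$. They form a closed cone with nonempty interior. It contains no line, by the identity theorem, and $K_\alpha$ preserves it. By the Krein--Rutman theorem \cite{KR}, the spectral radius of a compact operator preserving such a cone, if it is positive, is an eigenvalue with an eigenvector in the cone.

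Define $h\in X$ by $h_\sigma(\sigma z)=(1+z)^{-1}\sum_\omega e_\omega$. This is an interior point of the cone. On $[0,1]$ we have
\[
\sum_{n\ge1}\frac{(x+n)^{1-k}}{x+n+1}<\sum_{n\ge1}\frac1{(x+n)(x+n+1)}=\frac1{1+x}.
\]
Since $\rho_0$ is a permutation representation, $K_0h\le\theta h$ for some $\theta<1$. Any eigenvector in the cone is dominated by a multiple of $h$. Hence $s(0)\le\theta<1$.

On the other hand, $\gamma$ fixes $x_0=1/\kappa$, and $|j(\gamma,x_0)|=\kappa^2$. Keeping only the term $n=1$ at each step gives $(K_\alpha^{2m}h)_+(x_0)\ge(h_+|\gamma^m)(x_0)$. By (\ref{diag}), the entry $\omega=\zeta^{-1}$ of the right side is $(e^\alpha\kappa^{-2k})^m/(1+x_0)$. So $s(\alpha)^2\ge e^\alpha\kappa^{-2k}$.

It follows that $s(\alpha)=1$ for some $\alpha\in(0,2k\log\kappa]$, and then $1-K_\alpha$ is not injective. By Subsection \ref{suff}, conditions (i)--(iii) cannot all hold. Since $k\ge8=p+2$, the Theorem follows from Theorem \ref{main} and Corollary \ref{high}.
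\end{proof}

\end{document}
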